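\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheoremstyle{result}{}{}{\itshape}{}{\scshape}{.}{.5em}{}
\theoremstyle{result}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\dd}{\mathfrak d}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\begin{center}
{\Large\sc THE NONSTATIONARY IDEAL ON $P_\kappa(\kappa^+)$\\[1ex] MAY HAVE SMALL COFINALITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $\kappa$ be inaccessible with $2^{\kappa^+}=\kappa^{++}$. Without changing cofinalities or adding bounded subsets of $\kappa$, we make $2^\kappa$ arbitrarily large while the nonstationary ideal on $P_\kappa(\kappa^+)$ has cofinality $\kappa^{++}$. Collapsing gives the same for $\kappa=\omega_1$ together with CH. This answers a question of Brendle, and the method answers a second one, on the meagre ideal. It also solves a problem of Kunen: consistently, $2^{\aleph_1}>\aleph_2$ and there are $\aleph_2$ uncountable subsets of $\omega_1$ such that every uncountable subset of $\omega_1$ includes one of them.
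\end{abstract}

\section{Introduction}

Let $\kappa$ be a regular uncountable cardinal and $\lambda\ge\kappa$ a cardinal. For a cardinal $\tau$, let $\dd^\tau_{\kappa,\lambda}$ be the least size of a family of functions from $\tau$ to $P_\kappa(\lambda)$ such that every such function is pointwise included in a member of the family. Matet, P\'ean and Shelah [MPS, Proposition 9.2] proved that the nonstationary ideal $NS_{\kappa,\lambda}$ on $P_\kappa(\lambda)$ has cofinality $\dd^\lambda_{\kappa,\lambda}$. This cardinal lies between $\lambda^+$ and $2^\lambda$, so GCH determines it. The question remains whether it can differ from $2^\lambda$.

For $\lambda=\kappa$ it can, by work of Cummings and Shelah [CS]. For $\lambda>\kappa$ one can add many Cohen reals, since $\kappa$-c.c.\ forcing does not increase $\dd^\lambda_{\kappa,\lambda}$ [MPS, Proposition 8.10]. This, however, makes $2^{<\kappa}$ larger than $\lambda$. In the other direction, $\dd^\lambda_{\kappa,\lambda}=2^\lambda$ whenever $\lambda^\kappa=\lambda$ (see [H]). Brendle [B, Question 16] asked whether fewer than $2^\lambda$ functions can dominate all functions from $\lambda$ to $\kappa$ when $\kappa<\lambda$ and $2^{<\kappa}\le\lambda$ (see also [Vl]). The case $\kappa=\omega$, $\lambda=\omega_1$ goes back to Jech and Prikry [JP] and is not treated here.

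We give a positive answer for uncountable $\kappa$. Starting from an inaccessible $\kappa$, we force
$$2^{<\kappa}=\kappa\quad\hbox{and}\quad\cof(NS_{\kappa,\kappa^+})=\kappa^{++},\quad\hbox{with $2^\kappa$ as large as desired}$$
(Proposition 6.1). From this model we obtain that, relative to an inaccessible cardinal, each of the following is consistent with an arbitrarily large value of $2^{\aleph_1}$.
\begin{enumerate}
\item[(a)] CH holds and $\cof(NS_{\omega_1,\omega_2})=\aleph_3$.
\item[(b)] There is a family of $\aleph_2$ uncountable subsets of $\omega_1$ such that every uncountable subset of $\omega_1$ includes a member of the family.
\item[(c)] $2^{\aleph_0}=\aleph_2$, and the meagre ideal on ${}^{\omega_1}2$ has cofinality $\aleph_3$.
\end{enumerate}
Statement (b) solves a problem of Kunen, Problem 8.4 in Miller's list [Mi]. Statement (c) answers the question on the meagre ideal left open in Section 3 of [B]. We do not know whether the inaccessible is needed. We also show that the choice $\lambda=\kappa^+$ is essential, at least for values below $\kappa^{+\omega}$ (Proposition 8.1).

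The forcing has three steps. The last one, $P$, adds many subsets of $\kappa$, and its conditions are partial functions of size $\kappa^+$. Any $\kappa^+$ dense subsets of $P$ can be reduced, below a single condition, to predense sets of size less than $\kappa$. Hence the old functions remain dominating. The conditions of $P$ come from a family of partial functions which is directed under inclusion modulo sets of size less than $\kappa$. This family is added by the second step, $Q$. To keep $2^{\kappa^+}$ small, $Q$ adds only $\kappa^{++}$ functions, and a morass-like structure, added in the first step, copies them to all the positions where they are needed.

Several ingredients are borrowed. Our scaffolds are a variant of Velleman's simplified morasses with linear limits [Ve] and Koszmider's semimorasses [K1]. The poset $Q$ is modelled on Koszmider's forcings for strong chains [K2], [K3] (see also [VV]), and uses Todor\v cevi\'c's side conditions [T] and Mitchell's strongly generic conditions [Mt]. The poset $P$ resembles Grigorieff's forcing [G]. Sealing dense sets with a generically added condition is an idea of Jensen [J], and running through all patterns on a small set is familiar from perfect-set forcing [Ka].

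Sections 1 and 2 deal with scaffolds. In Section 3 we define $Q$, and in Section 4 we show that it preserves cofinalities. Section 5 is devoted to $P$. The main result is in Section 6, and (a), (b) and (c) are derived in Section 7. Section 8 concerns the case $\lambda\ge\kappa^{++}$.

\section{Scaffolds}

{\bf In Sections 1--7, $\kappa$ is strongly inaccessible, $\lambda=\kappa^+$, $\mu=\kappa^{++}$, and $\Lambda>\mu$ is a cardinal. The ground model $V$ satisfies $2^\lambda=\mu$.}

\medskip
A set is \emph{small} if its size is less than $\kappa$. A poset is \emph{$\kappa$-closed} if every small decreasing sequence has a lower bound. We fix a sufficiently large regular cardinal $\chi$.

\begin{definition}
A \emph{scaffold} of height $h\le\mu$ consists of sets $T_i\subseteq\lambda$ for $i<h$, sets $F_{ji}$ of one-to-one maps from $T_j$ to $T_i$ for $j\le i<h$, and a \emph{ladder} for each limit $i<h$, subject to (S1)--(S4) below. The members of $F_{ji}$ are the \emph{arrows} from level $j$ to level $i$; an arrow carries its two levels with it. We say that $s$ \emph{factors through} $s'$ if $s=s'\circ t$ for some arrow $t$.
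\begin{enumerate}
\item[(S1)] $|T_0|=1$, $F_{ii}=\{\mathrm{id}\}$, $1\le|F_{i,i+1}|\le2$, and $F_{ji}=\{s\circ t:s\in F_{ki},\ t\in F_{jk}\}$ for $j\le k\le i$.
\item[(S2)] For $j\le i$ and $\xi\in T_i$, there is exactly one $\zeta\in T_j$ such that $s(\zeta)=\xi$ for some $s\in F_{ji}$.
\item[(S3)] The ladder of $i$ is a sequence $\la s^i_\nu:\nu<o(i)\ra$, where $o(i)\le\lambda$ is a limit ordinal, $s^i_\nu\in F_{i_\nu i}$, and the levels $i_\nu<i$ increase strictly with $\nu$. If $\nu<\nu'$, then $s^i_\nu$ factors through $s^i_{\nu'}$. Every arrow into $i$ from a lower level factors through some $s^i_\nu$.
\item[(S4)] If $\nu<o(i)$ is a limit ordinal and $k=i_\nu$, then $k$ is a limit ordinal, $o(k)=\nu$, and $s^i_{\nu'}=s^i_\nu\circ s^k_{\nu'}$ for all $\nu'<\nu$.
\end{enumerate}
\end{definition}

It follows that the $i_\nu$ are cofinal in $i$, that they depend continuously on $\nu$, and that $|F_{ji}|\le\lambda$.

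\begin{definition}
A \emph{top} for a scaffold of height $\mu$ consists of sets $F_{j\mu}$ of one-to-one maps from $T_j$ to $T_\mu=\Lambda$, for $j<\mu$, called \emph{top arrows}. We require that the composition law of (S1) and clause (S2) hold for $i=\mu$, and that any $\lambda$ top arrows factor through a single one. The word ``arrow'' alone always refers to levels below $\mu$.

A triple $(N,i,s)$ is \emph{good} if
\begin{enumerate}
\item[(0)] $N\prec H(\chi)$ contains the scaffold and its top, $\lambda\subseteq N$, $|N|=\lambda$, and $N$ is closed under small sequences;
\item[(1)] $i=N\cap\mu$, $o(i)=\lambda$ and $s\in F_{i\mu}$;
\item[(2)] the top arrows in $N$ are exactly the maps $s\circ t$, where $t$ is an arrow into $i$ from a lower level.
\end{enumerate}
\end{definition}

Note that $N\cap\Lambda=\ran(s)$ for a good triple.

\begin{proposition}
There is a cofinality-preserving generic extension $V_0$ of $V$, with no new $\lambda$-sequences, in which there is a scaffold of height $\mu$ with a top such that every $z\in H(\chi)$ belongs to $N$ for some good triple $(N,i,s)$.
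\end{proposition}

\begin{proof}
Let $\mathbb M$ consist of the pairs $(\mathcal S,e)$, where $\mathcal S$ is a scaffold with a last level $l$ and $e:T_l\to\Lambda$ is one-to-one. Put $(\mathcal S',e')\le(\mathcal S,e)$ if $\mathcal S$ is an initial segment of $\mathcal S'$ and $e=e'\circ t$ for some arrow $t$ from $l$ to the last level of $\mathcal S'$.

Suppose that $(\mathcal S,e_0)$ and $(\mathcal S,e_1)$ are conditions such that $e_0(\xi)=e_1(\zeta)$ implies $\xi=\zeta$. Choose a bijection $e$ from some $T_{l+1}\subseteq\lambda$ onto $\ran(e_0)\cup\ran(e_1)$. Put $F_{l,l+1}=\{e^{-1}\circ e_0,\ e^{-1}\circ e_1\}$, and define the other new arrows by composition. The result properly extends both conditions. By letting $e_1$ differ from $e_0$ in at most one place, we can put any given element of $\Lambda$ into $\ran(e)$. There are only $2^\lambda=\mu$ scaffolds with a last level, so by the $\Delta$-system lemma any $\mu^+$ conditions include two to which this construction applies. Thus $\mathbb M$ is $\mu^+$-c.c.

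Next let $\la(\mathcal S_\nu,e_\nu):\nu<\eta\ra$ be strictly decreasing, where $\eta\le\lambda$ is a limit ordinal. Let $i$ be the supremum of the last levels. Choose a bijection $e$ from some $T_i\subseteq\lambda$ onto $\bigcup_\nu\ran(e_\nu)$. Put $o(i)=\eta$ and $s^i_\nu=e^{-1}\circ e_\nu$, and let the arrows into $i$ from below be the composites $s^i_\nu\circ t$. Then (S1)--(S3) hold. So does (S4), provided that the sequence is \emph{continuous}, meaning that each term with a limit index was obtained from the preceding terms by this same construction. Hence a continuous sequence of length at most $\lambda$ can always be prolonged, and the intersection of $\lambda$ dense open sets is dense.

Let $H$ be generic and $V_0=V[H]$. Then $V_0$ has no new $\lambda$-sequences and the same cofinalities as $V$. By induction on $l<\mu$, the conditions of height greater than $l$ are dense, so the union of the scaffolds in $H$ has height $\mu$. As top arrows take all $e\circ t$, where $(\mathcal S,e)\in H$ and $t$ is an arrow of $\mathcal S$ into its last level. By meeting $\lambda$ dense sets we see that any $\lambda$ of these factor through a single $e$. It follows that they form a top.

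Finally fix $z$ and Skolem functions for $H(\chi)$ in $V_0$. For a top arrow $r$, let $N_r$ be the least set that is closed under the Skolem functions and under small sequences, includes $\lambda$, and contains $z$, the scaffold, its top, and all top arrows that factor through $r$. Then $|N_r|=\lambda$. Let $\varphi(r)$ be a top arrow through which all top arrows in $N_r$ factor. Below any condition we can build a continuous sequence $\la(\mathcal S_\nu,e_\nu):\nu\le\lambda\ra$ whose term of index $\nu+1$ forces that $\dot\varphi(e_\nu)$ factors through $e_{\nu+1}$. By density we may assume that its last term is in $H$. If $i$ is the last level of $\mathcal S_\lambda$, then $(\bigcup_{\nu<\lambda}N_{e_\nu},\,i,\,e_\lambda)$ is good.
\end{proof}

\section{$\delta$-arrows}

{\bf From now on we work in $V_0$, with the scaffold of Proposition 1.1. The letters $\delta$ and $\delta'$ denote limit ordinals below $\lambda$.}

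\begin{definition}
A \emph{cell} of level $i<\mu$ is a triple $w=(i,\xi,\alpha)$ with $\xi\in T_i$ and $\alpha<\kappa$; we write $\lev(w)=i$. An arrow $s\in F_{ji}$ sends $(j,\xi,\alpha)$ to $(i,s(\xi),\alpha)$, and the pairs $(v,s(v))$ are the \emph{links} of $s$. For $j\le\lev(w)$, we let $w|j$ be the unique cell of level $j$ that some arrow sends to $w$.
\end{definition}

\begin{definition}
The \emph{basic arrows} are the members of the sets $F_{i,i+1}$, which have \emph{index} $0$, and the arrows $s^i_\nu$, which have index $\nu$. A \emph{$\delta$-arrow} is a composite of finitely many (possibly no) basic arrows of index at most $\delta$. We let $L(k,\delta)$ be the set of levels from which there is a $\delta$-arrow into $k$. A cell is \emph{$\delta$-inner} if it is the image of a cell of level $0$ under a $\delta$-arrow.

The pair $(k,\delta)$ is \emph{tame} if, whenever $i\in L(k,\delta)$ is a limit, $\nu<\nu'<o(i)$ and $\nu'\le\delta$, the arrow $t$ with $s^i_\nu=s^i_{\nu'}\circ t$ is a $\delta$-arrow.
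\end{definition}

Every arrow is a composite of finitely many basic arrows. There are at most $\kappa$ many $\delta$-arrows into a given level, and $0\in L(k,\delta)$. A $\delta$-inner cell is $\delta'$-inner for all $\delta'\ge\delta$. By a \emph{gap} of a set $L$ of ordinals we mean a nonempty open interval $(a,b)$ that is disjoint from $L$ and has $a,b\in L$.

\begin{lemma}
Let $(k,\delta)$ be tame and $L=L(k,\delta)$.
\begin{enumerate}
\item[\rm(0)] If $j\le a\le i$ are in $L$, then there is a $\delta$-arrow from $j$ to $i$, and every such arrow is the composite of a $\delta$-arrow from $j$ to $a$ and a $\delta$-arrow from $a$ to $i$. Hence $(i,\delta)$ is tame and $L(i,\delta)=L\cap(i+1)$.
\item[\rm(1)] If $(v,w)$ is a link of a $\delta$-arrow into a level of $L$, then $v$ is $\delta$-inner if and only if $w$ is.
\item[\rm(2)] If $b\in L$ is a limit with $o(b)>\delta$, then $b_\delta=\max(L\cap b)$, and every $\delta$-arrow into $b$ from a lower level factors through $s^b_\delta$. The set $L$ is closed, and each of its gaps is $(b_\delta,b)$ for some such $b$.
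\item[\rm(3)] If $(v,w)$ is as in {\rm(1)} and $(a,b)$ is a gap of $L$ with $\lev(v)\le a$ and $b\le\lev(w)$, then $w|b=s^b_\delta(w|a)$.
\item[\rm(4)] For any cell $w$, only finitely many gaps $(a,b)$ of $L$ satisfy $b\le\lev(w)$ and $w|b\ne s^b_\delta(w|a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(0): We show by induction on $i\in L$ that if $s$ and $r$ are $\delta$-arrows into $i$ from $j$ and from $a\ge j$ respectively, then $s$ splits at $a$ into two $\delta$-arrows. We may assume $a<i$. By tameness we can write $s$ and $r$ so that their last basic arrows start at the same level $i'\in L$. Now apply the induction hypothesis to $i'$. The case $i=k$ shows that any two levels of $L$ are joined by a $\delta$-arrow, and (0) follows.

(1): By (0) and (S2).

(2): For $0<b\in L$, the set $L\cap b$ is the union of the sets $L(j,\delta)$, where $j$ is the source of a basic arrow into $b$ of index at most $\delta$. So $L\cap b$ contains $b-1$ if $b$ is a successor, is cofinal in $b$ if $o(b)\le\delta$, and otherwise has largest element $b_\delta$. The factorization comes from (S3). If $a<k$ is not in $L$, then applying this to $b=\min(L\setminus a)$ gives $a\in(b_\delta,b)$.

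(3): By (0) and (2).

(4): Otherwise take an increasing $\omega$-sequence of such gaps, with supremum $i$. By (2), $i\in L$ and $o(i)\le\delta$. Some $s^i_\nu$ has $w|i$ in its range, and it is a $\delta$-arrow. This contradicts (3) for the gaps above $i_\nu$.
\end{proof}

\begin{lemma}
Let $M\prec H(\chi)$ contain the scaffold, with $\kappa\subseteq M$ and $|M|=\kappa$. Let $k\in M\cap\mu$ and $\delta=M\cap\lambda$. Then $(k,\delta)$ is tame, and the following hold.
\begin{enumerate}
\item[\rm(0)] $L(k,\delta)$ consists of the ordinals in $M\cap(k+1)$ and the ordinals $b_\delta=\sup(M\cap b)\notin M$, where $b\in M\cap(k+1)$ and $o(b)=\lambda$.
\item[\rm(1)] An arrow between levels in $M\cap(k+1)$ is a $\delta$-arrow if and only if it is in $M$. A cell with level in $M\cap(k+1)$ is $\delta$-inner if and only if it is in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
An arrow in $M$ is a composite of basic arrows in $M$, so it is a $\delta$-arrow. A limit level $b\in M$ has $o(b)<\delta$ or $o(b)=\lambda$. Hence the basic arrows of index at most $\delta$ into a level $b\in M$ are in $M$, except for $s^b_\delta$ when $o(b)=\lambda$. By (S4), the basic arrows into $b_\delta$ are the $s^{b_\delta}_\nu$ for $\nu<\delta$. They start at $b_\nu\in M$, and $s^b_\delta\circ s^{b_\delta}_\nu=s^b_\nu\in M$. This gives (0), and shows that a $\delta$-arrow between levels in $M\cap(k+1)$ is a composite of arrows in $M$. The statement on cells follows, since all cells of level $0$ are in $M$.

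For tameness, let $b\in M$ and $s^b_\nu=s^b_{\nu'}\circ t$. Then $t\in M$ if $\nu<\nu'<\delta$, and $t=s^{b_\delta}_\nu$ if $\nu<\nu'=\delta$. The connecting arrows for $b_\delta$ are among those for $b$.
\end{proof}

\section{The forcing $Q$}

\begin{definition}
A \emph{labelling} is a function from the set of cells to $\{0,1,*\}$. We write $\varepsilon\sqsubseteq\varepsilon'$ if $\varepsilon=*$ or $\varepsilon=\varepsilon'$. A labelling $c$ \emph{respects} the link $(v,w)$ if $c(v)\sqsubseteq c(w)$. There are three kinds of \emph{requirements}.
\begin{enumerate}
\item[(R1)] $\la w,\varepsilon\ra$, where $w$ is a cell and $\varepsilon\in\{0,1,*\}$. It requires that $c(w)=\varepsilon$. Its \emph{height} is $\lev(w)$.
\item[(R2)] $\la s,E\ra$, where $s\in F_{ji}$ and $E$ is a small set of cells of level $j$. It requires that the links $(v,s(v))$ with $v\notin E$ be respected. Its height is $i$.
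\item[(R3)] $\la k,\delta\ra$, where $(k,\delta)$ is tame. It requires that the links $(v,s(v))$ be respected whenever $s$ is a $\delta$-arrow into a level of $L(k,\delta)$ and $v$ is not $\delta$-inner. Its height is $k$.
\end{enumerate}
A \emph{solution} of a set of requirements is a labelling that satisfies all of them. We let $Q$ be the poset of all small sets of requirements that have a solution, ordered by reverse inclusion. We let $Q_k$ consist of the conditions whose requirements have height at most $k$.
\end{definition}

Clearly $|Q|=\mu$. The solutions of a condition form a closed subset of the compact space of all labellings. Hence the union of a small decreasing sequence of conditions is a condition, so $Q$ and $Q_k$ are $\kappa$-closed.

\begin{definition}
A labelling is \emph{smooth} if it has only a small set of stars on each level, and for each arrow it respects all but a small set of its links. A \emph{small model} is a small $A\prec H(\chi)$ that contains the scaffold and has $A\cap\kappa\in\kappa$.
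\end{definition}

Every small element of a small model $A$ is a subset of $A$. If $w$ and $j\le\lev(w)$ are in $A$, then so is $w|j$. The two cells of a link of an arrow in $A$ are either both in $A$ or both outside $A$.

\begin{lemma}
If $c$ is a solution of $q\in Q$, then $q$ has a smooth solution $d$ such that $d(w)=*$ implies $c(w)=*$.
\end{lemma}

\begin{proof}
Let $A$ be a small model with $q\in A$, and let $B$ be the set of all cells $u|j$, where $u\in A$ and $j\le\lev(u)$. Each level of $B$ is small, and a cell of $B$ whose level is in $A$ is itself in $A$. Put $d(w)=c(w)$ for $w\in B$. For $w\notin B$, let
$$a(w)=\sup\{j:w|j\in B\}.$$
Put $d(w)=c(w|a(w))$ unless this is $*$, in which case put $d(w)=0$.

If $(v,w)$ is a link and $v\notin B$, then $d(v)=d(w)$. So $d$ is smooth, and it has no new stars. It remains to consider a link $(v,w)$ required by $q$ with $v\in B$ and $w\notin B$. It is not a link of an arrow in $A$, so it is required by some $\la k,\delta\ra\in q$. If $a(w)\in L(k,\delta)$, then $(v,w|a(w))$ is also required, and $d(v)\sqsubseteq c(w|a(w))\sqsubseteq d(w)$.

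Suppose instead that $a(w)$ lies in a gap $(a,b)$ of $L(k,\delta)$. By Lemma 2.1 (3), $w|b=s^b_\delta(w|a)$, and $w|b\notin B$. Pick $u\in A$ with $\lev(u)>a$ and $u|a=w|a$. Either $\lev(u)\in(a,b)$, or else $\lev(u)\ge b$ and $u|b\ne s^b_\delta(u|a)$. By Lemma 2.1 (4), in both cases $a,b\in A$. But then $w|b=s^b_\delta(u|a)\in A$, a contradiction.
\end{proof}

Let $G\subseteq Q$ be generic. It determines a labelling $c^G$, which satisfies every requirement in $\bigcup G$.

\begin{corollary}\
\begin{enumerate}
\item[\rm(0)] For each arrow, $c^G$ respects all but a small set of its links.
\item[\rm(1)] For $i<\mu$ and $\xi\in T_i$, there are $\kappa$ many $\alpha$ with $c^G(i,\xi,\alpha)=*$.
\end{enumerate}
\end{corollary}

\begin{proof}
(0): By Lemma 3.1, for each arrow $s$ any condition can be extended by some $\la s,E\ra$.

(1): If $\alpha$ occurs in no requirement of kind (R1) in $q$, then a solution of $q$ remains one when all cells with third coordinate $\alpha$ are given the value $*$.
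\end{proof}

\section{Extending solutions}

{\bf In this section $q$ is a condition, $c$ is a smooth solution of $q$, and $A$ is a small model containing $q$ and $c$.} Any further parameters that we name can be put into $A$.

\begin{definition}
We let $q^+$ be the set of all requirements in $A$ that $c$ satisfies. We write $u\to w$ if $u=w$, or if there is a finite sequence of cells from $u$ to $w$, with strictly increasing levels, whose consecutive pairs are links required by $q^+$. Such a sequence is a \emph{path}.
\end{definition}

Thus $q^+$ is a condition extending $q$. We shall often use the following remarks.
\begin{enumerate}
\item[(i)] For an arrow $s\in A$, let $E_s$ be the set of all $v$ such that $c$ does not respect $(v,s(v))$. Then $\la s,E_s\ra\in q^+$ and $E_s\subseteq A$. So every link of $s$ whose cells are outside $A$ is required by $q^+$.
\item[(ii)] A link required by $\la k,\delta\ra$ splits into two such links at any level of $L(k,\delta)$ between its ends. If $\la k,\delta\ra\in q^+$ and $i\in L(k,\delta)\cap A$, then $\la i,\delta\ra\in q^+$.
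\end{enumerate}

\begin{lemma}
Suppose that $u\to w$, $a\in A$, $\lev(u)\le a\le\lev(w)$ and $w|a\notin A$. Then $u\to w|a\to w$.
\end{lemma}

\begin{proof}
We may assume that $(u,w)$ is a single required link. If it is a link of an arrow in $A$, factor this arrow at $a$ inside $A$ and use (i). Otherwise it is required by some $\la k,\delta\ra\in q^+$. If $a\in L(k,\delta)$, use (ii). If not, $a$ lies in a gap $(b_\delta,b)$, and $b\in A$. By (ii), $u\to w|b_\delta$ and $w|b\to w$. By Lemma 2.1 (3), $(w|b_\delta,w|b)$ is a link of $s^b_\delta\in A$, and the first argument applies to it.
\end{proof}

All our amalgamations are instances of the next lemma. In it, $S\cup A$ stands for the set of cells that lie in $S$ or in $A$.

\begin{lemma}
Let $S$ be a set of cells, and let $d:S\cup A\to\{0,1,*\}$ agree with $c$ on $A$. Assume the following.
\begin{enumerate}
\item[\rm(E1)] If $u\in S\cup A$, $w\in S$, $u\to w$ and $u\ne w$, then there is $v\in S\cup A$ with $\lev(v)<\lev(w)$, $u\to v$ and $d(v)\sqsubseteq d(w)$.
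\item[\rm(E2)] If $u\in S$, $w\notin S$ and $u\to w$, then there is $u'\in S$ with $\lev(u')\in A$ and $u\to u'\to w$.
\end{enumerate}
Then $d$ extends to a solution of $q^+$.
\end{lemma}

\begin{proof}
We first show, by induction on $\lev(w)$, that $u\to w$ implies $d(u)\sqsubseteq d(w)$ for $u,w\in S\cup A$. For $w\in S$ use (E1). Let $w\in A\setminus S$. If $u\in A$, use that $c$ is a solution. If $u\in S$, take $u'$ from (E2). Then $u'=w|\lev(u')\in A$, so $d(u)\sqsubseteq d(u')=c(u')\sqsubseteq c(w)$.

Next we claim that for $w\notin S\cup A$ there are no $u_1,u_2\in S\cup A$ with $u_1\to w$, $u_2\to w$ and $\{d(u_1),d(u_2)\}=\{0,1\}$. By (E2) and the preceding paragraph, we may assume that both levels are in $A$, say $\lev(u_1)\le\lev(u_2)$. If $u_2\in A$, then $u_1\in A$, and both values are $\sqsubseteq c(w)$. If $u_2\notin A$, then $u_1\to u_2$ by Lemma 4.1, so $d(u_1)\sqsubseteq d(u_2)$. This proves the claim.

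For any cell $w$, we can now let $d(w)$ be the $\sqsubseteq$-largest of the values $d(u)$ with $u\in S\cup A$ and $u\to w$, or $*$ if there are none. This extends the given function and respects all required links. The requirements of kind (R1) concern only cells in $A$.
\end{proof}

\begin{lemma}
Let $k\in A\cap\mu$. Suppose that $d$ is defined on the cells of level at most $k$ and satisfies all requirements in $q^+$ of height at most $k$. Then $d$ extends to a solution of $q^+$.
\end{lemma}

\begin{proof}
Let $S=\dom(d)$, and extend $d$ by the values of $c$ on $A$. For $\la k',\delta\ra\in q^+$, let $k^*=\max(L(k',\delta)\cap(k+1))$. Then $k^*\in A$ and $\la k^*,\delta\ra\in q^+$. So every required link within $S$ is required by a requirement of height at most $k$, which gives (E1).

For (E2), consider the link $(v,v')$ by which the path leaves $S$. If it is a link of an arrow in $A$, take $u'=v$. If it is required by $\la k',\delta\ra$, take $u'=v'|k^*$.
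\end{proof}

It follows that $Q_k$ is a complete suborder of $Q$: any condition in $Q_k$ that contains the requirements of $q^+$ of height at most $k$ is compatible with $q$.

\begin{definition}
Let $i\in A$ with $o(i)=\lambda$. Fix $\nu<\lambda$ above $A\cap\lambda$, and put $l=i_\nu$ and $e=s^i_\nu$. Let $\bar q$ consist of
\begin{enumerate}
\item[(0)] the requirements in $q^+$ of height less than $i$;
\item[(1)] the requirements $\la t,E\ra$ such that $\la e\circ t,E\ra\in q^+$;
\item[(2)] the requirements $\la v,c(e(v))\ra$ such that $e(v)\in A$.
\end{enumerate}
\end{definition}

By elementarity, $A\cap i\subseteq l$, every arrow in $A$ into $i$ from a lower level factors through $e$, and every cell of level $i$ in $A$ lies in $\ran(e)$. Replacing $c$ by $c\circ e$ on level $l$ gives a solution of $\bar q$. So $\bar q\in Q_l$.

\begin{lemma}
Let $d$ be defined on the cells of level at most $i$. Suppose that $d$ satisfies $\bar q$, agrees with $c$ on the cells of level $i$ in $A$, and respects all links of $e$. Then $d$ extends to a solution of $q^+$.
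\end{lemma}

\begin{proof}
By Lemma 4.3 it suffices to check the requirements of height $i$. For kinds (R1) and (R2) this is immediate. Let $\la i,\delta\ra\in q^+$. Then $\la i_\delta,\delta\ra\in\bar q$, so by Lemma 2.1 (2) and (ii) we need only consider the required links of $s^i_\delta$. Those with cells in $A$ are respected because $d$ agrees with $c$ there. The others are required by a requirement of kind (R2), by (i).
\end{proof}

If $(N,i,s)$ is good, then $N\cap Q=\bigcup_{k<i}Q_k$, and in particular $\bar q\in N$.

\begin{proposition}
$Q$ is $\mu$-c.c.
\end{proposition}

\begin{proof}
Given a maximal antichain $\mathcal A$, take a good triple $(N,i,s)$ with $\mathcal A\in N$. For any $q$, there is $r\le\bar q$ in $N$ that extends a member of $\mathcal A\cap N$. Take a solution $d$ of $r$ and redefine it on level $i$ so that $d(e(v))=d(v)$ for all $v$ of level $l$. By Lemma 4.4, $r$ and $q$ have a common solution. Hence $\mathcal A\cap N$ is predense, and $\mathcal A\subseteq N$.
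\end{proof}

\begin{proposition}
$Q$ preserves cofinalities, and forces $2^\lambda=\mu$.
\end{proposition}

\begin{proof}
Since $Q$ is $\kappa$-closed, $\mu$-c.c.\ and of size $\mu=\mu^\lambda$, we need only show that it adds no cofinal map from $\kappa$ to $\lambda$. By the chain condition, it suffices to do this for each $Q_k$.

Let $q_0\in Q_k$, and let $\dot f$ be a $Q_k$-name for a function from $\kappa$ to $\lambda$. Take $M$ as in Lemma 2.2, closed under small sequences and containing $k$, $q_0$ and $\dot f$. Put $\delta=M\cap\lambda$, and let $S$ be the set of cells in $M$ of level at most $k$. A link required by a member of $M\cap Q_k$ is a link of an arrow in $M$. So by Lemma 2.2,
\begin{enumerate}
\item[$(\dagger)$] such a link either has both cells in $S$, or has neither cell in $S$ and is required by $\la k,\delta\ra$.
\end{enumerate}
Therefore, if we take a solution of $q_0$ and put stars outside $S$, we get a solution of $q_0\cup\{\la k,\delta\ra\}$. We show that this condition forces $\ran(\dot f)\subseteq\delta$.

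Let $q\in Q_k$ extend it, and let $\alpha<\kappa$. Choose $c$ and $A$ for $q$; note that $k,\delta\in A$. The requirements of height at most $k$ in $q^+\cap M$ form a condition in $M$. Let $r\in M\cap Q_k$ extend this condition and decide $\dot f(\alpha)$. The value decided is below $\delta$, so it is enough to show that $r$ is compatible with $q$.

Define $d$ to agree with a solution of $r$ on $S$, and with $c$ on $A$. These agree on $S\cap A$, by the choice of $r$. We shall verify (E1) and (E2). Then $d$ extends to a solution of $q^+$, and by $(\dagger)$ this is also a solution of $r$.

Suppose first that $\la k',\delta'\ra\in q^+$ requires a link $(v,v')$, and that $v$ or $v'$ is in $S$. That cell is $\delta$-inner but not $\delta'$-inner, so $\delta'<\delta$. We claim that $L(k',\delta')\cap M\cap(k+1)$ has a largest element $k^*$, and that $k^*\in A$. Indeed, let $a\in A$ be the largest element of $L(k',\delta')\cap L(k,\delta)$. If $a\in M$, then $k^*=a$. Otherwise $a=b_\delta$ for some $b\in M$, so $o(a)=\delta>\delta'$, and $k^*=a_{\delta'}=b_{\delta'}$ by Lemma 2.1 (2). Thus $\la k^*,\delta'\ra\in r$, and all $\delta'$-arrows into levels of $L(k^*,\delta')$ are in $M$. We draw two conclusions.
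\begin{enumerate}
\item[(a)] If $v'\in S$, then $v\in S$ and $d(v)\sqsubseteq d(v')$.
\item[(b)] If $v\in S$ and $v'\notin S$, then $\lev(v)\le k^*<\lev(v')$, $v'|k^*\in S$, and $v\to v'|k^*\to v'$.
\end{enumerate}

For (E2), consider the first link $(v,v')$ by which the path leaves $S$. If it is a link of an arrow in $A$, take $u'=v$. Otherwise use (b).

For (E1), let $(v,w)$ be the last link of the path, and $b=\lev(w)$. By (a) we may assume that it is a link of an arrow $s\in A$, so $b\in A\cap M$. If $w\in A$, then $v\in A$ and $v$ is as desired. So assume $w\notin A$. It suffices to find
\begin{enumerate}
\item[$(\ddagger)$] a basic arrow $t\in A\cap M$ into $b$, from a level $j\ge\lev(u)$, with $w\in\ran(t)$.
\end{enumerate}
Indeed, then $w|j\in S\setminus A$, and $u\to w|j$ by Lemma 4.1. Since $c$ satisfies $\la k,\delta\ra$, all cells in $E_t$ are $\delta$-inner, hence in $M$. So $\la t,E_t\ra\in r$. As $w|j\notin E_t$, we get $d(w|j)\sqsubseteq d(w)$.

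In $A$, factor $s$ through a basic arrow into $b$. If its index is below $\delta$, then it satisfies $(\ddagger)$. Otherwise $o(b)=\lambda$; put $a=b_\delta\in A$. Since $w\in M$, we have $w=s^b_\delta(w|a)$, and therefore $w|a\notin A$. Now $\lev(u)<a$. For otherwise $u\notin S$, because $M$ has no level in $[a,b)$; so $u\in A$ and $w|a=u|a\in A$. By Lemma 4.1, $u\to w|a$.

Consider the last link of a path from $u$ to $w|a$. If it is a link of an arrow in $A$, this arrow factors through $s^a_\nu$ for some $\nu\in A$, and $\nu<o(a)=\delta$. If it is required by $\la k',\delta'\ra$, then $\delta'<\delta$ because $w|a$ is $\delta$-inner. By Lemma 2.1 (2) its arrow then factors through $s^a_\nu$ for $\nu=\delta'\in A$. In either case $t=s^b_\delta\circ s^a_\nu=s^b_\nu$ satisfies $(\ddagger)$.
\end{proof}

\section{The forcing $P$}

{\bf From now on $G\subseteq Q$ is generic over $V_0$, and $V_1=V_0[G]$.}

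\medskip
A top arrow $s\in F_{i\mu}$ sends the cell $(i,\xi,\alpha)$ to $(s(\xi),\alpha)\in\Lambda\times\kappa$. From here on, $\ran(s)$ denotes the range of this map on cells. For partial functions $f$ and $g$, we let $f*g$ be the function that agrees with $g$ on $\dom(g)$ and with $f$ on the rest of $\dom(f)$.

\begin{definition}
For a labelling $d$ and $s\in F_{i\mu}$, let
$$p^d_s=\{(s(w),d(w)):\lev(w)=i\hbox{ and }d(w)\ne*\}.$$
We write $p_s$ when $d=c^G$. In $V_1$, let $P$ be the set of all partial functions $p$ from $\Lambda\times\kappa$ to $2$ such that $p\mathbin\triangle p_s$ is small for some top arrow $s$. We order $P$ by reverse inclusion.
\end{definition}

\begin{lemma}\
\begin{enumerate}
\item[\rm(0)] The conditions $p_s*\tau$, where $\tau$ is small, are dense in $P$.
\item[\rm(1)] Any two conditions disagree on a small set. A small set of conditions whose union is a function has a lower bound. In particular, $P$ is $\kappa$-closed.
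\item[\rm(2)] $P$ adds $\Lambda$ distinct subsets of $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(0) is clear. If $s'$ factors through $s$, then $p_{s'}\setminus p_s$ is small by Corollary 3.2 (0). So for any small set of conditions with union $p$, there is $s$ such that $p\setminus p_s$ is small. If $p$ is a function, then $p_s*p\in P$. This gives (1). By Corollary 3.2 (1), each condition is undefined at $\kappa$ many points of each set $\{\xi\}\times\kappa$. So the generic function from $\Lambda\times\kappa$ to $2$ has pairwise distinct sections.
\end{proof}

The next proposition is the purpose of the whole construction. The auxiliary poset $R$ will be trivial except in Proposition 7.3.

\begin{proposition}
In $V_0$, let $(N,i,s)$ be good, let $R\in N$ be a $\kappa$-closed poset of size at most $\lambda$, and let $\dot D\in N$ be a $Q$-name for a dense open subset of $P\times R$. Then $Q$ forces the following. For every $y\in R$ and every small $E\subseteq\ran(s)$, there are $y'\le y$ and a small $E'$ with $E\subseteq E'\subseteq\ran(s)$ such that
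$$(p_s*\sigma,\,y')\in\dot D\quad\hbox{for all }\sigma:E'\to2.$$
\end{proposition}

\begin{proof}
We identify each cell $w$ of level $i$ with $s(w)$. Fix $q_0\in Q$, $y$ and $E$. By Lemma 3.1, there is a small set $E'\supseteq E$ of cells of level $i$ such that some solution of $q_0$ has no stars on level $i$ outside $E'$. Call a condition \emph{neat} if it has a solution with this property. By compactness, the union of a small decreasing sequence of neat conditions is neat. There are fewer than $\kappa$ functions $\sigma:E'\to2$, the poset $R$ is $\kappa$-closed, and $\dot D$ is open. So by treating the functions $\sigma$ one after another, we are reduced to the following claim.

\smallskip
\emph{If $q$ is neat, $y_0\in R$ and $\sigma:E'\to2$, then there are a neat $q'\le q$ and $y_1\le y_0$ such that $q'$ forces $(p_s*\sigma,y_1)\in\dot D$.}
\smallskip

By Lemma 3.1, $q$ has a smooth solution $c$ with no stars on level $i$ outside $E'$. Take a small model $A$ containing $q$, $c$, $i$ and $E'$, and let $l$, $e$ and $\bar q$ be as in Section 4. The objects $\bar q$, $s\circ e$, $\sigma$ and $y_0$ are in $N$. By elementarity and Lemma 5.1 (0), $N$ contains $r\le\bar q$, $y_1\le y_0$, a top arrow $s'$ and a small function $\tau\supseteq\sigma$ such that
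$$r\Vdash\quad p_{s'}*\tau\supseteq p_{s\circ e}*\sigma\ \hbox{ and }\ (p_{s'}*\tau,\,y_1)\in\dot D.$$
Since the triple is good, $\dom(\tau)\subseteq\ran(s)$, and $s'=s\circ t$ for an arrow $t$ into $i$ from a lower level.

Let $d'$ be a solution of $r$, and put $p'=p^{d'}_{s'}*\tau$. Then
$$p'\supseteq p^{d'}_{s\circ e}*\sigma.\eqno(1)$$
Indeed, a failure of (1) at a given point depends on at most two values of $d'$. Adding these values to $r$ would give a condition forcing the same failure.

Let $d$ agree with $d'$ below level $i$. For $w$ of level $i$, put
$$d(w)=\begin{cases}c(w)&\hbox{if }w\in E',\\ p'(w)&\hbox{if }w\in\dom(p')\setminus E',\\ 0&\hbox{otherwise.}\end{cases}$$
Let $v$ have level $l$. If $e(v)\notin E'$, then $d(v)\sqsubseteq d(e(v))$ by (1). If $e(v)\in A$, then $d(v)=c(e(v))$ because $d$ satisfies $\bar q$, and this value is not $*$ unless $e(v)\in E'$. Since $E'\subseteq A$, it follows that $d$ respects all links of $e$ and agrees with $c$ on the cells of level $i$ in $A$. By Lemma 4.4, $d$ extends to a solution of $q$. This extension is also a solution of
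$$q'=q\cup r\cup\{\la t,\,t^{-1}[\dom(\tau)]\ra\}\cup\{\la w,\tau(w)\ra:w\in\dom(\tau)\setminus E'\},$$
and it witnesses that $q'$ is neat. Finally $q'$ forces $p_s*\sigma\supseteq p_{s'}*\tau$, which proves the claim.
\end{proof}

\begin{proposition}
In $V_0$, let $(N,i,s)$ be good, and let $\la\dot E_\gamma:\gamma<\lambda\ra\in N$ be a sequence of $Q$-names for pairwise disjoint small subsets of $\Lambda\times\kappa$. Then $Q$ forces that $\dot E_\gamma\subseteq\dom(p_s)$ for $\lambda$ many $\gamma$.
\end{proposition}

\begin{proof}
We make the same identification. Given $q$ and $\gamma_0<\lambda$, choose $c$, $A$, $l$, $e$ and $\bar q$ as in Section 4. Let $Y$ be the set of cells of level $i$ in $A$. As a small subset of $\ran(s)$, it is in $N$. So $N$ contains $r\le\bar q$, $\gamma>\gamma_0$ and a small set $E$ disjoint from $Y$ such that $r\Vdash\dot E_\gamma=E$. Then $E\subseteq\ran(s)$.

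Let $d$ agree with a solution of $r$ below level $i$. Put $d(e(v))=d(v)$ if $e(v)\in Y$ or $d(v)\ne*$, and give all other cells of level $i$ the value $0$. By Lemma 4.4, $q\cup r\cup\{\la w,d(w)\ra:w\in E\}$ is a condition. It forces $\dot E_\gamma\subseteq\dom(p_s)$.
\end{proof}

\begin{corollary}
The following hold in $V_1$.
\begin{enumerate}
\item[\rm(0)] Let $R\in V_0$ be $\kappa$-closed of size at most $\lambda$, and let $p\in P$. For $\gamma<\lambda$, let $D_\gamma\subseteq P\times R$ be dense open and $y_\gamma\in R$. Then there are $p'\le p$, $y'_\gamma\le y_\gamma$ and small sets $E_\gamma$ disjoint from $\dom(p')$ such that $(p'\cup\sigma,y'_\gamma)\in D_\gamma$ for all $\gamma<\lambda$ and all $\sigma:E_\gamma\to2$.
\item[\rm(1)] Let $p\in P$, and let $E_\gamma$ for $\gamma<\lambda$ be pairwise disjoint small subsets of $\Lambda\times\kappa$. Then there is $p'\le p$ with $E_\gamma\subseteq\dom(p')$ for $\lambda$ many $\gamma$.
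\item[\rm(2)] $P$ is $\mu$-c.c.
\end{enumerate}
\end{corollary}

\begin{proof}
(0) and (1): We may assume that $p=p_{s_0}*\tau$ with $\tau$ small, so $\tau\in V_0$. Take a good triple $(N,i,s)$ such that $N$ contains $s_0$, $\tau$, $R$ and names for the given sequences. Then $E=\dom(p\setminus p_s)$ is a small subset of $\ran(s)$. Put $p'=p_s*p$. It agrees with $p_s$ outside $E$. Now (1) follows from Proposition 5.3. For (0), apply Proposition 5.2 to $D_\gamma$, $y_\gamma$ and $E$ to get $y'_\gamma$ and $E'_\gamma$, and put $E_\gamma=E'_\gamma\setminus\dom(p')$.

(2): Let $D$ be the set of extensions of members of a maximal antichain, and take a good triple $(N,i,s)$ with a name for $D$ in $N$. There are at most $\lambda$ conditions $p_s*\sigma$ in $D$ with $\dom(\sigma)$ a small subset of $\ran(s)$. It suffices to see that they are predense. Given $p\in P$, apply Proposition 5.2 to the small set $E$ on which $p$ and $p_s$ disagree, and choose $\sigma:E'\to2$ compatible with $p$. Then $p_s*\sigma$ is in $D$ and is compatible with $p$.
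\end{proof}

\section{$\cof(NS_{\kappa,\kappa^+})$}

{\bf Let $V_2$ be a $P$-generic extension of $V_1$.}

\begin{proposition}
$V_2$ has the same cofinalities and the same small sequences as $V$. In particular, $\kappa$ is inaccessible in $V_2$. Moreover the following hold in $V_2$.
\begin{enumerate}
\item[\rm(0)] $2^\kappa\ge\Lambda$.
\item[\rm(1)] $\cof(NS_{\kappa,\kappa^+})=\dd^{\kappa^+}_{\kappa,\kappa^+}=\kappa^{++}$.
\item[\rm(2)] There is a family of $\kappa^{++}$ unbounded subsets of $\kappa^+$ such that every unbounded subset of $\kappa^+$ includes one of them.
\end{enumerate}
\end{proposition}

\begin{proof}
None of the three forcings adds small sequences. In $V_1$, let $p\in P$ and let $\dot f$ be a $P$-name for a function from $\lambda$ to $P_\kappa(\lambda)$. Apply Corollary 5.4 (0) to the dense sets of conditions deciding $\dot f(\gamma)$, and get $p'$ and the sets $E_\gamma$. Let $g(\gamma)$ be the union of the values of $\dot f(\gamma)$ decided by the conditions $p'\cup\sigma$, for $\sigma:E_\gamma\to2$. As $\kappa$ is inaccessible, $g(\gamma)$ is small. These conditions are predense below $p'$, so $p'$ forces that $\dot f(\gamma)\subseteq g(\gamma)$ for all $\gamma$.

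In particular $\lambda$ remains regular. By Lemma 5.1 and Corollary 5.4 (2), $P$ preserves all cofinalities and (0) holds. The functions from $\lambda$ to $P_\kappa(\lambda)$ that lie in $V_1$ form a dominating family in $V_2$, and there are $\mu$ of them by Proposition 4.6. So $\dd^\lambda_{\kappa,\lambda}\le\mu$. Now (1) follows from Propositions 8.2, 8.4 and 9.2 of [MPS].

For (2), we show that every unbounded subset of $\lambda$ in $V_2$ includes one from $V_1$. Let $\dot X$ be a $P$-name for an unbounded subset of $\lambda$, and let $p\in P$. Apply Corollary 5.4 (0) to the dense sets of conditions deciding $\min(\dot X\setminus\gamma)$, and get $p'$ and the sets $E_\gamma$. Since $\kappa^{<\kappa}=\kappa$, some $\lambda$ of the sets $E_\gamma$ form a $\Delta$-system. Extend $p'$ so that its domain includes the root. By Corollary 5.4 (1), there is a further extension $p''$ whose domain includes $E_\gamma$ for $\lambda$ many $\gamma$. For each such $\gamma$, $p''$ decides $\min(\dot X\setminus\gamma)$. The values decided form an unbounded set in $V_1$, which $p''$ forces to be included in $\dot X$.
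\end{proof}

\section{Small cardinals}

We now force over $V_2$. Each of the posets used preserves all cardinals above $\kappa$, so $2^\kappa\ge\Lambda$ remains true. The case $\rho=\omega$ of the first two results gives (a) and (b) of the introduction.

\begin{corollary}
Let $\rho<\kappa$ be regular. After forcing with $\Col(\rho,{<}\kappa)$, we have $\kappa=\rho^+=2^\rho$, $2^\kappa\ge\Lambda$ and $\cof(NS_{\kappa,\kappa^+})=\kappa^{++}$.
\end{corollary}

\begin{proof}
The L\'evy collapse is $\kappa$-c.c., so by [MPS, Proposition 8.10] it does not increase $\dd^\lambda_{\kappa,\lambda}$.
\end{proof}

\begin{corollary}
Let $\rho<\kappa$ be regular. After forcing with $\Col(\rho,\kappa)$, we have $2^\rho\ge\Lambda>\rho^{++}$, and there is a family of $\rho^{++}$ unbounded subsets of $\rho^+$ such that every unbounded subset of $\rho^+$ includes one of them.
\end{corollary}

\begin{proof}
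In the extension $|\kappa|=\rho$, $\lambda=\rho^+$ and $\mu=\rho^{++}$. The poset has size $\kappa$, so every new unbounded subset of $\lambda$ includes an old one. Hence the family of Proposition 6.1 (2) works.
\end{proof}

Give ${}^\kappa2$ the topology generated by the sets $\{x:t\subseteq x\}$ for $t\in{}^{<\kappa}2$. Let $\mathcal M_\kappa$ be the ideal of unions of $\kappa$ nowhere dense sets. It is known that $2^{<\kappa}<\cof(\mathcal M_\kappa)\le2^{(2^{<\kappa})}$ (see [B]). Brendle asked whether the second inequality can be strict when $2^{<\kappa}>\kappa$.

\begin{proposition}
Let $\mathbb C$ be the product of $\Col(\omega,{<}\kappa)$ and the poset adding $\lambda$ Cohen reals, and let $K\subseteq\mathbb C$ be generic over $V_2$. In $V_2[K]$ we have $2^{\aleph_0}=\aleph_2$, $2^{\aleph_1}\ge\Lambda$ and $\cof(\mathcal M_{\omega_1})=\aleph_3$.
\end{proposition}

\begin{proof}
$\mathbb C$ is $\kappa$-c.c.\ of size $\lambda$. So $\kappa$, $\lambda$ and $\mu$ become $\aleph_1$, $\aleph_2$ and $\aleph_3$, and $2^{\aleph_0}=\lambda$.

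Let $R$ be the set of nice $\mathbb C$-names for subsets of sets $\alpha\times2$, $\alpha<\kappa$, that are forced to belong to ${}^{<\kappa}2$. Put $y'\le y$ if $\mathbb C$ forces $y\subseteq y'$. By the chain condition these names are small, so $R$ is the same in $V_0$ and in $V_2$. Also every name for a member of ${}^{<\kappa}2$ is forced to be equal to a member of $R$. Thus $R$ is $\kappa$-closed and has size $\lambda$.

In $V_2$, let $\dot O_\alpha$ for $\alpha<\kappa$ be $\mathbb C$-names for dense open subsets of the tree ${}^{<\kappa}2$. Then $R_\alpha=\{y\in R:{}\Vdash y\in\dot O_\alpha\}$ is dense open in $R$. In $V_1$, apply Corollary 5.4 (0), for all pairs $(\alpha,y)\in\kappa\times R$, to $y$ and the dense open set $\{(p,y'):p\Vdash y'\in\dot R_\alpha\}$. By genericity, there is a function $(\alpha,y)\mapsto y'_{\alpha,y}$ in $V_1$ with $y'_{\alpha,y}\le y$ and $y'_{\alpha,y}\in R_\alpha$. Interpreting these names by $K$, we obtain in $V_1[K]$ a sequence of dense sets $O'_\alpha\subseteq\dot O_\alpha^K$.

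So every member of $\mathcal M_\kappa$ in $V_2[K]$ is included in one that is coded in $V_1[K]$ by a subset of $\kappa\times{}^{<\kappa}2$. Since $2^\lambda=\mu$ in $V_1[K]$, we get $\cof(\mathcal M_\kappa)\le\mu$. The reverse inequality was quoted above.
\end{proof}

\section{The case $\lambda\ge\kappa^{++}$}

{\bf In this section we work in ZFC, and $\kappa$ is any regular uncountable cardinal with $\kappa^{<\kappa}=\kappa$.}

\medskip
Shelah [S] and Inamdar [I] showed that the long chains which can be forced at $\kappa^+$ have no analogue at $\kappa^{++}$. The same contrast appears for $NS_{\kappa,\lambda}$.

\begin{proposition}
If $\lambda\ge\kappa^{++}$ and $\cof(NS_{\kappa,\lambda})<\kappa^{+\omega}$, then $\cof(NS_{\kappa,\lambda})=2^\lambda$.
\end{proposition}

\begin{proof}
Put $\theta=\dd^\lambda_{\kappa,\lambda}$ and $\rho=\kappa^{++}$. We first show that $2^\kappa\le\theta$. Since $\kappa<\theta<\kappa^{+\omega}$, the set $[\theta]^\kappa$ has a cofinal subset of size $\theta$. So there is $M\prec H(\chi)$ of size $\theta$, with $\theta+1\subseteq M$, such that every subset of $M$ of size $\kappa$ is included in an element of $M$ of size $\kappa$. By [MPS, Lemma 8.11 and Proposition 8.14], every function from $\rho$ to $\kappa$ is dominated by one in $M$.

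Suppose that $2^\kappa>\theta$. Choose recursively $x=\la x_\beta:\beta<\rho\ra$ in ${}^\kappa2$ so that $x_\beta\ne f(x|\beta)$ for every function $f\in M$. A \emph{rule} is a function $\Phi\in M$ that assigns a closed subset of ${}^\kappa2$ to each sequence in ${}^\kappa2$ of length less than $\rho$. Write $\Phi_\beta=\Phi(x|\beta)$, and call $\Phi$ \emph{true} if $x_\beta\in\Phi_\beta$ for all large $\beta$.

For each true rule $\Phi$, there is a true rule $\Phi'$ with $\Phi'_\beta\subsetneq\Phi_\beta$ for all large $\beta$. To see this, let $f\in M$ pick a point $f(y)\in\Phi(y)$ whenever $\Phi(y)\ne\emptyset$. Choose $g\in M$ so that $x_\beta$ and $f(x|\beta)$ differ below $g(\beta)$ for all large $\beta$. For $y$ of length $\beta$, let $\Phi'(y)$ consist of the points of $\Phi(y)$ that differ from $f(y)$ below $g(\beta)$.

For any $\kappa$ true rules, there is a true rule $\Psi$ such that each of them satisfies $\Psi_\beta\subseteq\Phi_\beta$ for all large $\beta$. To see this, cover them by a set $Z\in M$ of $\kappa$ rules. Choose $\beta_0<\beta_1<\rho$ so that the true rules in $Z$ hold of $x$ from $\beta_0$ on, while each of the others fails somewhere in $[\beta_0,\beta_1)$. For $y$ of length at least $\beta_1$, let $\Psi(y)$ be the intersection of the sets $\Phi(y)$, over those $\Phi\in Z$ such that $y(\beta)\in\Phi(y|\beta)$ for all $\beta\in[\beta_0,\beta_1)$. For shorter $y$, let $\Psi(y)={}^\kappa2$.

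We can therefore find true rules $\Phi^\nu$ for $\nu<\kappa^+$ such that $\nu<\nu'$ implies $\Phi^{\nu'}_\beta\subsetneq\Phi^\nu_\beta$ for all large $\beta$. Since $\rho>\kappa^+$ is regular, one $\beta$ works for all pairs. This gives a strictly decreasing $\kappa^+$-sequence of closed sets in a space with a base of size $\kappa$, which is impossible.

Now let $\tau=\eta^+\le\lambda$, where $\eta\ge\kappa$ and $2^\eta\le\theta$. By [MPS, Lemma 8.11 and Proposition 8.18 (1)], $\dd^\tau_{\kappa,\theta}\le\theta$. So there are $\theta$ functions $g:\tau\to P_\kappa({}^{<\tau}2)$ such that each $z\in{}^\tau2$ satisfies $(\forall\beta<\tau)\ z|\beta\in g(\beta)$ for one of them. Each $g$ serves for fewer than $\kappa$ such $z$, because any $\kappa$ distinct members of ${}^\tau2$ have distinct restrictions to some $\beta<\tau$. Hence $2^\tau\le\theta$. As $\lambda<\kappa^{+\omega}$, finitely many such steps give $2^\lambda\le\theta$.
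\end{proof}

\section*{References}

\begin{description}
\item[{[B]}] J. BRENDLE -- \emph{The higher Cicho\'n diagram in the degenerate case}, arXiv:1907.03111.
\item[{[CS]}] J. CUMMINGS and S. SHELAH -- \emph{Cardinal invariants above the continuum}, Annals of Pure and Applied Logic 75 (1995), 251--268.
\item[{[G]}] S. GRIGORIEFF -- \emph{Combinatorics on ideals and forcing}, Annals of Mathematical Logic 3 (1971), 363--394.
\item[{[H]}] D. HATHAWAY -- \emph{A lower bound for generalized dominating numbers}, arXiv:1401.7948.
\item[{[I]}] T. INAMDAR -- \emph{On strong chains of sets and functions}, arXiv:2210.01505.
\item[{[J]}] R. JENSEN -- \emph{Definable sets of minimal degree}, in: Mathematical Logic and Foundations of Set Theory, North-Holland, Amsterdam, 1970, 122--128.
\item[{[JP]}] T. JECH and K. PRIKRY -- \emph{Cofinality of the partial ordering of functions from $\omega_1$ into $\omega$ under eventual domination}, Mathematical Proceedings of the Cambridge Philosophical Society 95 (1984), 25--32.
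\item[{[Ka]}] A. KANAMORI -- \emph{Perfect-set forcing for uncountable cardinals}, Annals of Mathematical Logic 19 (1980), 97--114.
\item[{[K1]}] P. KOSZMIDER -- \emph{Semimorasses and nonreflection at singular cardinals}, Annals of Pure and Applied Logic 72 (1995), 1--23.
\item[{[K2]}] P. KOSZMIDER -- \emph{On the existence of strong chains in $\wp(\omega_1)/\mathrm{Fin}$}, Journal of Symbolic Logic 63 (1998), 1055--1062.
\item[{[K3]}] P. KOSZMIDER -- \emph{On strong chains of uncountable functions}, Israel Journal of Mathematics 118 (2000), 289--315.
\item[{[MPS]}] P. MATET, C. P\'EAN and S. SHELAH -- \emph{Cofinality of normal ideals on $P_\kappa(\lambda)$ I}, arXiv:math/0404318.
\item[{[Mi]}] A.W. MILLER -- \emph{Some interesting problems}, arXiv:math/9604209.
\item[{[Mt]}] W.J. MITCHELL -- \emph{Adding closed unbounded subsets of $\omega_2$ with finite forcing}, Notre Dame Journal of Formal Logic 46 (2005), 357--371.
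\item[{[S]}] S. SHELAH -- \emph{On long increasing chains modulo flat ideals}, Mathematical Logic Quarterly 56 (2010), 397--399.
\item[{[T]}] S. TODOR\v CEVI\'C -- \emph{A note on the proper forcing axiom}, Contemporary Mathematics 31 (1984), 209--218.
\item[{[Ve]}] D. VELLEMAN -- \emph{Simplified morasses with linear limits}, Journal of Symbolic Logic 49 (1984), 1001--1021.
\item[{[Vl]}] T. VAN DER VLUGT -- \emph{Cardinal characteristics on bounded generalised Baire spaces}, arXiv:2307.14118.
\item[{[VV]}] B. VELI\v CKOVI\'C and G. VENTURI -- \emph{Proper forcing remastered}, arXiv:1110.0610.
\end{description}

\end{document}
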